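\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Resonant Rossby Wave Triads by Elementary Means]{Resonant Rossby Wave Triads via Complex Ratios and Infinite Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonant triads of Rossby waves on a torus correspond to rational points on a quintic surface. Kopp parametrized this surface, exhibited it as an elliptic fibration, and showed that the fibers have torsion $\Z/2\Z$ and positive rank. We give short proofs of all three theorems that can be checked by hand. The parametrization and the Weierstrass model both come from one observation: The frequency of a wave is proportional to the real part of the reciprocal of its complex wavevector. For the torsion, a $2$-isogeny and an infinite descent in the ordinary integers replace the method of Chabauty and Coleman and all machine computation.
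\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the theorems of Kopp \cite{Kopp} describing resonant Rossby wave triads. The geometric statements are obtained by dividing one wavevector by another as complex numbers. The hardest arithmetic statement is reduced to a lemma on sums of two cubes, which is proved by factoring integers.

\subsection{Rossby Waves and Resonant Triads}

At infinite deformation radius, the Charney-Hasegawa-Mima equation assigns the frequency $-\beta k/(k^2+\ell^2)$ to the wavevector $(k,\ell)$. On the square torus, wavevectors lie in $\Z^2$. The three wavevectors $(x,y)$, $(a-x,b-y)$, and $(a,b)$ form a \textit{resonant triad} when the first two frequencies add up to the third:
\begin{equation}\label{res}
\frac{x}{x^2+y^2}+\frac{a-x}{(a-x)^2+(b-y)^2}=\frac{a}{a^2+b^2}.
\end{equation}
In polynomial form, the condition is
\begin{equation}\label{quintic}
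x(a^2+b^2)(a^2+b^2-2ax-2by)=a(x^2+y^2)(x^2+y^2-2ax-2by).
\end{equation}
As in \cite{Kopp}, we write $X\subset\Pj^3$ for the surface (\ref{quintic}), $X^\circ$ for the open subset where the denominators in (\ref{res}) are nonzero, and $C(a,b)$ for the curve in the $(x,y)$-plane obtained by fixing $(a,b)\neq(0,0)$.

\subsection{Results}

The following are Theorems 1.1--1.3 of \cite{Kopp}. The first describes all the triads at once.

\begin{thm}\label{paramthm}
The map $X\dashrightarrow\Pj^2$ defined by
\begin{equation}\label{inverse}
[s:t:u]=[a^2+b^2:bx-ay:ax+by]
\end{equation}
is birational over $\Q$. Its inverse sends $[s:t:u]$ to $[a:b:x:y]$, where
\begin{equation}\label{param}
\begin{aligned}
a&=s^3t(s-2u),\\
b&=s\left(-s^2u(s-2u)+(t^2+u^2)(t^2-2su+u^2)\right),\\
x&=t(t^2+u^2)(t^2-2su+u^2),\\
y&=(t^2+u^2)\left(-s^2(s-2u)+u(t^2-2su+u^2)\right).
\end{aligned}
\end{equation}
\end{thm}

The other two concern the triads in which the direction of $(a,b)$ is prescribed. Here a fiber is called \textit{singular} if its smooth model is not a curve of genus $1$, and the group law always refers to the smooth model.

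\begin{thm}\label{ellthm}
Projection to $[a:b]$, with identity section $x=y=0$, makes $X$ a (singular) rational elliptic surface. Its singular fibers lie over $[0:1]$, $[\pm i:1]$, and $[\pm2i:1]$. Every other fiber $C(a,b)$ has the smooth model
\begin{equation}\label{cubic}
E(a,b):\quad W^2=Z^3+(a^2-2b^2)Z^2+(a^2+b^2)^2Z.
\end{equation}
\end{thm}

\begin{thm}\label{rankthm}
Let $a,b\in\Q$ with $a\neq0$. The torsion subgroup of the Mordell-Weil group of $C(a,b)$ has order $2$ and is generated by $(x,y)=(a,b)$. If $b\neq0$, then $(0,2b)$ has infinite order, and the group is $\Z/2\Z\times\Z^r$ with $r\geq1$.
\end{thm}

The condition $b\neq0$ is not written in \cite{Kopp}, but it is necessary. For $b=0$ the point $(0,2b)$ is the identity, and the rank is $0$ by a theorem of Kishimoto and Yoneda \cite{KY}.

\subsection{Discussion}

Bustamante and Hayat \cite{BH} first classified the triads, by transforming (\ref{quintic}) into a quadric. Hayat, Amanullah, Walsh, and Bustamante \cite{HAWB} later parametrized that quadric and composed the transformations. Kopp proves Theorem \ref{paramthm} by substituting a cubic birational transformation of $\Pj^3$ into (\ref{quintic}) and factoring the resulting form of degree $15$. Our coordinate $z$ is not new. Its two components appear in \cite[section 3]{BH}, in an equation that is already linear in $b/a$, and they are Kopp's $u/s$ and $-t/s$. What we add is the one-line identity (\ref{key}), which produces the parametrization with no substitution into the quintic. The same identity gives (\ref{cubic}) on taking a norm, whereas in \cite{Kopp} the map to (\ref{cubic}) is written down and left to be verified by computation.

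The largest saving is in Theorem \ref{rankthm}. After invoking Mazur's theorem, Kopp works with division polynomials. Order $5$ requires a Magma analysis of a plane curve. Order $3$ requires the rational points on a curve of genus $2$, which are found from a machine computation of the rank of its Jacobian, $7$-adic Chabauty-Coleman integrals, and a sieve on an auxiliary elliptic curve. We know of no other earlier proof. We also use Mazur's theorem, but we apply it to a $2$-isogenous curve, where it excludes order $5$ as well. For order $3$ we use the rationality of both coordinates of the torsion point, and not only the first. The genus $2$ curve is then not needed, and this case is settled from scratch in Lemmas \ref{systemlem} and \ref{cubelem}.

The ingredients of those lemmas are classical: the passage from a quartic with a rational point to a cubic \cite[chapter 10]{Mordell}, and the factorization with which Euler began his descent for $x^3+y^3=z^3$. The first lemma leads to a point on a cubic whose denominator is nearly a perfect power. Points of this kind have been studied by Everest, Reynolds, and Stevens \cite{ERS} and by Reynolds \cite{Rey}; we do not use their results.

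\section{The Surface of Triads}

For a field $K$ of characteristic $0$, let $K[j]$ be the algebra obtained by adjoining a symbol $j$ with $j^2=-1$. For $w=p+qj$, put $\re w=p$, $\ol w=p-qj$, and $|w|^2=w\ol w=p^2+q^2$. Then $w$ is invertible exactly when $|w|^2\neq0$, and in that case $\re(1/w)=p/(p^2+q^2)$. For $K\subseteq\R$ this is ordinary complex arithmetic. We keep $j$ distinct from the scalar $i\in\C$ so that the same formulas apply to complex points of $X$; note that $\C[j]\cong\C\times\C$. Throughout, we set
\begin{equation}
\alpha=a+bj,\qquad \zeta=x+yj,\qquad \eta=\alpha-\zeta,\qquad N=|\alpha|^2=a^2+b^2.
\end{equation}

\subsection{Exceptional Sets}

In this notation, (\ref{quintic}) reads
\begin{equation}\label{three}
a|\zeta|^2|\eta|^2-x|\alpha|^2|\eta|^2-(a-x)|\alpha|^2|\zeta|^2=0,
\end{equation}
and $X^\circ$ is the part of $X$ where $\alpha,\zeta,\eta$ are invertible. Let $C^\circ(a,b)$ be the corresponding part of $C(a,b)$.

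\begin{prop}\label{dense}
$X^\circ$ is dense in $X$. If $N\neq0$, then $C^\circ(a,b)$ is dense in $C(a,b)$.
\end{prop}
\begin{proof}
Over $\C$, each of the six linear factors of $|\alpha|^2|\zeta|^2|\eta|^2$ divides exactly two of the three terms of (\ref{three}), so none divides their sum. For fixed $(a,b)$ with $N\neq0$, the same holds for the four linear factors of $|\zeta|^2|\eta|^2$.
\end{proof}

\subsection{Rational Parametrization}

A triad is a triangle with sides $\alpha,\zeta,\eta$. The idea of the proof is that the shape of a resonant triangle determines its direction.

\begin{proof}[Proof of Theorem \ref{paramthm}]
Put $z=\zeta/\alpha$. A point of $\Pj^3$ with $\alpha$ invertible is specified by $[a:b]$ and $z$. Since $\zeta=\alpha z$ and $\eta=\alpha(1-z)$,
\begin{equation}\label{key}
\frac1\zeta+\frac1\eta-\frac1\alpha=\frac g\alpha,\qquad\text{where}\quad g=\frac1{z(1-z)}-1.
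\end{equation}
Equation (\ref{res}) says that the left side has real part zero, so it is equivalent to
\begin{equation}\label{orth}
\re(g\ol\alpha)=0.
\end{equation}
If $g\neq0$, this means that $\alpha$ is a scalar multiple of $jg$.

The equation $g=0$, or $z^2-z+1=0$, has four solutions in $\C[j]$, each giving a line $\zeta=\alpha z$ in $\Pj^3$. Every component of $X$ is a surface, so by Proposition \ref{dense} the complement of these lines in $X^\circ$ is dense in $X$. We have shown that $z$ maps this complement isomorphically onto the nonempty open subset of the plane where $z$, $1-z$, and $g$ are invertible, with inverse $(\alpha,\zeta)=(jg,jgz)$. Thus $X$ is irreducible and rational over $\Q$.

It remains to read off coordinates. We have $z=\zeta\ol\alpha/N=(u-tj)/s$, with $s,t,u$ as in (\ref{inverse}). Take $s=1$, and put $\rho=|z|^2=t^2+u^2$. Because $\ol z^2=2u\ol z-\rho$,
\begin{equation}
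|z(1-z)|^2g=\ol z(1-\ol z)-\rho(\rho+1-2u)=(1-2u)\ol z-\rho(\rho-2u).
\end{equation}
Multiplying by $-j$ and then by $z$, we find that up to a common scalar
\begin{equation}
\alpha=j\left(\rho(\rho-2u)-(1-2u)\ol z\right),\qquad
\zeta=j\rho\left((\rho-2u)z-(1-2u)\right).
\end{equation}
The four components are the quintic forms (\ref{param}) at $s=1$.
\end{proof}

\begin{cor}
The ratio $z$ is a bijection from $X^\circ(\Q)$ onto $\Q[j]\setminus\{0,1\}$.
\end{cor}
\begin{proof}
$\Q[j]\cong\Q(i)$ is a field in which $z^2-z+1$ has no root.
\end{proof}

\section{The Elliptic Fibration}

We first derive (\ref{cubic}) from (\ref{orth}), and then determine the torsion. Put $A=a^2-2b^2$, so that $E(a,b)$ is $W^2=Z(Z^2+AZ+N^2)$, and note that
\begin{equation}\label{AN}
A+2N=3a^2,\qquad A-2N=-(a^2+4b^2).
\end{equation}
Let $O$ be the point at infinity on $E(a,b)$, and let $T=(0,0)$.

\subsection{A Smooth Model of the Fiber}

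\begin{prop}\label{model}
If $aN\neq0$, there is a birational map $C(a,b)\dashrightarrow E(a,b)$, defined over $\Q(a,b)$ and regular on $C^\circ(a,b)$, with $Z=N|\eta|^2/|\zeta|^2$. It takes $(0,0)$ to $O$ and $(a,b)$ to $T$.
\end{prop}
\begin{proof}
Use the coordinate $\mu=\eta/\zeta$, so that $\zeta=\alpha/(1+\mu)$, $Z=N|\mu|^2$, and $g=1+\mu+1/\mu$. Since $\re(\ol\alpha/\mu)=\re(\alpha\mu)/|\mu|^2$, multiplying (\ref{orth}) by $Z$ gives
\begin{equation}\label{line}
\re(\mu L)=-aZ,\qquad\text{where}\quad L=\ol\alpha Z+\alpha N.
\end{equation}
Define $W$ by $\mu L=-aZ+Wj$. Taking norms,
\begin{equation}\label{norm}
a^2Z^2+W^2=\frac ZN|L|^2=Z\left(Z^2+2(a^2-b^2)Z+N^2\right),
\end{equation}
which is (\ref{cubic}). Conversely, if $(Z,W)$ satisfies (\ref{norm}) and $Z|L|^2\neq0$, then $\mu=(-aZ+Wj)/L$ satisfies $N|\mu|^2=Z$ and (\ref{line}). So the subset $|L|^2\neq0$ of $C^\circ(a,b)$ is isomorphic to an open subset of the irreducible curve $E(a,b)$.

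This subset omits at most two values of $Z$, and hence only finitely many points of $C^\circ(a,b)$. Indeed, for fixed $Z\neq0$, equation (\ref{line}) defines a line or the empty set, which meets the smooth conic $|\mu|^2=Z/N$ at most twice. By Proposition \ref{dense}, the map is birational.

The origin is a smooth point of $C(a,b)$, because the linear part of (\ref{quintic}) there is $N^2x$. By the symmetry $\zeta\leftrightarrow\eta$, so is $(a,b)$. The function $Z$ has a pole at the first point and a zero at the second, so their images are $O$ and $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ellthm}]
The surface $X$ is rational by Theorem \ref{paramthm}. It is singular along the line $a=ib$, $x=iy$, where each term of (\ref{three}) vanishes twice. By (\ref{AN}), the polynomial $Z(Z^2+AZ+N^2)$ has distinct roots exactly when $aN(a^2+4b^2)\neq0$. In that case, which includes the generic fiber, Proposition \ref{model} supplies the smooth model and its identity element. If $a^2+4b^2=0$, it shows that $C(a,b)$ is birational to a singular cubic, and so has genus $0$. If $a=0$ or $N=0$, then $C(a,b)$ is a union of lines, namely $x(b-2y)=0$ or $|\zeta|^2|\eta|^2=0$.
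\end{proof}

\subsection{Torsion on the Fiber}

Besides Mordell's theorem that the group of rational points is finitely generated, we use three standard facts. The first two are explicit formulas \cite[III.2.3 and III.4.5]{Sil}. If $R=(Z,W)$ is a point of $E(a,b)$ with $W\neq0$, then
\begin{equation}\label{dup}
Z(2R)=\left(\frac{Z^2-N^2}{2W}\right)^2.
\end{equation}
There is an isogeny over $\Q(a,b)$, with kernel $\{O,T\}$, from $E(a,b)$ to
\begin{equation}\label{isog}
E':\quad Y^2=V(V-A-2N)(V-A+2N).
\end{equation}
The third is Mazur's theorem \cite{Mazur}, \cite[VIII.7.5]{Sil}: The rational torsion subgroup of an elliptic curve over $\Q$ is either $\Z/n\Z$ with $n\leq10$ or $n=12$, or $\Z/2\Z\times\Z/2n\Z$ with $n\leq4$.

\begin{proof}[Proof of Theorem \ref{rankthm}]
To see that the torsion subgroup of $E(a,b)(\Q)$ is $\{O,T\}$, we exclude a second point of order $2$, a point of order $4$, and a point of odd prime order.

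\textbf{Orders 2 and 4:}
The discriminant of $Z^2+AZ+N^2$ is negative by (\ref{AN}), so $T$ is the only rational point of order $2$. If $2R=T$, then $Z=\pm N$ by (\ref{dup}). Hence $W^2=N^2(A\pm2N)$, and by (\ref{AN}) neither value is a rational square.

\textbf{Prime order $p\geq5$:}
All the $2$-torsion of $E'$ is rational. A rational point of order $p$ on $E(a,b)$ maps to one on $E'$, so $E'(\Q)$ would contain $\Z/2\Z\times\Z/2p\Z$. This contradicts Mazur's theorem.

\textbf{Order 3:}
If $R=(Z,W)$ is rational of order $3$, then $Z(2R)=Z\neq0$, so (\ref{dup}) gives $Z=\lambda^2$ with $\lambda\in\Q^\times$. Dividing $a,b,Z,W$ by $\lambda,\lambda,\lambda^2,\lambda^3$, we may assume $Z=1$. Then (\ref{dup}), (\ref{cubic}), and (\ref{AN}) give
\begin{equation}
(N^2-1)^2=4W^2=4(N-1)^2+12a^2,
\end{equation}
that is, $12a^2=(N-1)^3(N+3)$. This is impossible by Lemma \ref{systemlem} below, applied with $h=N-1$.

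Finally, suppose $b\neq0$. The point $(0,2b)$ lies on $C^\circ(a,b)$ and has $Z=N^2/(4b^2)$. Its image is a rational point other than $O$ and $T$, so it has infinite order.
\end{proof}

Two lemmas remain. The first reduces the case of order $3$ to the second, which is the descent. We write $v_p$ for the $p$-adic valuation.

\begin{lem}\label{systemlem}
There are no rational numbers $a,b,h$ with $a\neq0$ such that
\begin{equation}\label{system}
12a^2=h^3(h+4),\qquad a^2+b^2=h+1.
\end{equation}
\end{lem}
\begin{proof}
Given a solution, we have $h\neq0$, and
\begin{equation}\label{square}
3+12/h=(6a/h^2)^2
\end{equation}
is a nonzero square. The two numbers $\sigma=(h+2\pm2b)/h^2$ have sum $2(h+2)/h^2$ and product $(h^2+4a^2)/h^4=(h^2+4h+3)/(3h^2)$. Each therefore satisfies
\begin{equation}\label{quad}
(3\sigma^2+1)h^2+(4-6\sigma)h+(3-12\sigma)=0.
\end{equation}
We examine the denominator of $\sigma$ one prime at a time.

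\textbf{The prime 2:}
If $v_2(h)\leq0$, the square (\ref{square}) is $3$ modulo $4$. So $v_2(h)>0$. Then $v_2(\sigma)<0$ for either sign, since otherwise (\ref{quad}) fails modulo $2$.

\textbf{The prime 3:}
If $v_3(h)<0$, the square (\ref{square}) has valuation $1$, which is impossible. If $v_3(h)=0$, then (\ref{square}) forces $h\equiv-1\pmod 3$, so $v_3(a^2+b^2)>0$. As $-1$ is not a square modulo $3$, both $v_3(a)$ and $v_3(b)$ are then positive, and (\ref{system}) gives the absurd $h+4\equiv h+1\equiv0\pmod 9$. So $v_3(h)>0$. The sum of the two values of $\sigma$ now has negative valuation, and we fix the sign so that $v_3(\sigma)<0$.

\textbf{Primes $p\geq5$:}
Suppose $v_p(\sigma)=-d<0$, and let $e=v_p(h)$. The three terms of (\ref{quad}) have valuations $2e-2d$, $e-d$, and $-d$, and the least of these must occur twice. If $e\leq0$, the first is strictly least. So $e>0$, and it follows that $2e-2d=-d$, or $d=2e$. The square (\ref{square}) has valuation $-e$, so $e$ is even and $4\mid d$.

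Thus $\sigma=m/n$ in lowest terms, where $n>0$, $6\mid n$, and $4\mid v_p(n)$ for all $p\geq5$. As a quadratic in $h$, (\ref{quad}) has discriminant $4(36\sigma^3+1)$, which must be a square. Writing $36\sigma^3+1=(2r+1)^2$ with $r\in\Q$, we get $r(r+1)=9\sigma^3$. Let $r=c/M$ in lowest terms, with $M>0$. Both sides of
\begin{equation}
\frac{c(c+M)}{M^2}=\frac{m^3}{n^3/9}
\end{equation}
are in lowest terms, so $c(c+M)=m^3$ and $9M^2=n^3$. By the first equation, the coprime integers $c+M$ and $-c$ are cubes, and their sum is $M$. By the second, $v_2(M)$ is a positive multiple of $3$, $v_3(M)\equiv2\pmod3$, and $6\mid v_p(M)$ for all $p\geq5$. This contradicts Lemma \ref{cubelem}.
\end{proof}

\begin{lem}\label{cubelem}
Let $k\geq0$, $\ell\geq2$, and $w\geq1$ be integers with $\gcd(w,6)=1$. If $\ell=2$, assume that $k$ is a positive multiple of $3$. Then no coprime integers $x,y$ satisfy
\begin{equation}
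x^3+y^3=2^k3^\ell w^6.
\end{equation}
\end{lem}
\begin{proof}
Among all counterexamples $(x,y,k,\ell,w)$, take one in which $w$ has the fewest distinct prime factors. We have $3\mid x+y$ and $3\nmid xy$. The number $x^2-xy+y^2=(x+y)^2-3xy$ is positive, odd, and divisible by $3$ exactly once, and it shares no other prime with $x+y$. Hence
\begin{equation}
x^2-xy+y^2=3c^6,\qquad x+y=2^k3^{\ell-1}d^6,
\end{equation}
where $c,d$ are coprime positive integers with $cd=w$. From
\begin{equation}
12c^6=(x+y)^2+3(x-y)^2
\end{equation}
and $x+y\geq9$ we see that $c>1$. The same identity shows that the integers $F_\pm=2c^3\pm(x-y)$ satisfy
\begin{equation}\label{sumprod}
F_++F_-=4c^3,\qquad F_+F_-=\frac{(x+y)^2}{3}=2^{2k}3^{2\ell-3}d^{12}.
\end{equation}
So they are positive, and their greatest common divisor divides $4$. Dividing the first equation by this divisor, we obtain
\begin{equation}\label{next}
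2^ec^3=2^fm^{12}+2^{f'}3^{2\ell-3}n^{12},
\end{equation}
where $e,f,f'\geq0$, $mn=d$, and the three terms are pairwise coprime. Modulo $9$ we have $c^3\equiv\pm1$ and $m^{12}\equiv n^{12}\equiv1$.

Suppose $\ell=2$. Since $k\geq3$, (\ref{sumprod}) shows that the $2$-adic valuations of $F_\pm$ are $2$ and $2k-2$ in some order. So $e=0$ and $\{f,f'\}=\{0,2k-4\}$. Since $3\mid k$, we have $2^{2k-4}\equiv4\pmod9$. The right side of (\ref{next}) is then $4+3$ or $1+12$ modulo $9$, and neither is $\pm1$.

So $\ell\geq3$, and (\ref{next}) gives $2^e\equiv\pm2^f\pmod9$, that is, $e\equiv f\pmod3$. One of $e,f$ is zero by coprimality, so both are multiples of $3$. Therefore
\begin{equation}
\left(2^{e/3}c\right)^3+\left(-2^{f/3}m^4\right)^3=2^{f'}3^{2\ell-3}\left(n^2\right)^6.
\end{equation}
As $2\ell-3\geq3$, this is another counterexample. But $n^2$ has fewer distinct prime factors than $w=cmn$, because $c>1$ is prime to $n$. This contradicts our choice.
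\end{proof}

\section{Special Case: The Fiber $C(1,1)$}

We illustrate the formulas on the fiber tabulated in \cite[section 4]{Kopp}. For $a=b=1$, the smooth model is $W^2=Z^3-Z^2+4Z$. The point $(x,y)=(0,2)$ has $\mu=-(1+j)/2$, $Z=1$, and $L=3+j$, so $W=-2$. Its negative $(Z,W)=(1,2)$ gives
\begin{equation}
\mu=\frac{-1+2j}{3+j},\qquad \zeta=\frac{1+j}{1+\mu}=\frac{16+2j}{13}.
\end{equation}
Clearing denominators yields the triad $(a,b,x,y)=(13,13,16,2)$. Its parameters (\ref{inverse}) are $[s:t:u]=[13:7:9]$, at which (\ref{param}) takes the value $-5915\cdot(13,13,16,2)$.

\end{document}
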